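\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Late-time relaxation of a droplet in the XX quantum chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a droplet of $L$ spins coupled at both ends to thermal XX chains, beyond the ballistic approximation. For a thermal droplet we derive the contribution of the walls to the transverse magnetisation, with a remainder of order $1/t$ uniformly in $L$. For a ground-state droplet in a field $h<1$ between infinite temperature baths, this contribution dominates at late times. We obtain its scaling function and the amplitude of the $1/t$ tail left open by Platini and Karevski. We then treat the whole density matrix of the droplet. Its trace distance to equilibrium is at most of order $L^2/t$ for every initial state, and this order is sharp. For a class of initial states which includes Gibbs states of interacting chains, the distance converges, uniformly in time, to a function of $L^2/t$ built from the eigenvalues of the sine kernel. This function depends on the initial state through two numbers only.
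\end{abstract}

\section{Introduction}

Free-fermionic chains \cite{lsm} have long served as exactly solvable models of relaxation from inhomogeneous states. Their magnetisation profiles spread ballistically and take scaling forms \cite{antal,ogata,karevski}. Platini and Karevski \cite{pk} derived the Green function governing these profiles in the XX chain, and applied it to a cold droplet of size $L$ between two infinite temperature baths. For a zero temperature droplet in a field $h\ge1$, they found that the magnetisation density decays as $L/\pi t$. For $h<1$ their expression vanishes after the time $\tau=L/\sqrt{1-h^2}$. They argued that finite size corrections leave a tail of order $1/t$, independent of $L$, but did not compute it.

The ballistic description has since become part of generalised hydrodynamics \cite{ghd}. Higher-order hydrodynamic equations were obtained in \cite{fagotti}, and the effects of hard walls in the initial state were studied in \cite{collura,debruyne}. The work closest to ours is that of Panduranghan-Udhayashankar, Ares and Calabrese \cite{pac}. They considered the same droplet with baths at finite temperature, and predicted its Frobenius distance to equilibrium in the hydrodynamic limit, where $t/L$ is fixed. A hydrodynamic description of the spectrum of the correlation matrix was proposed in \cite{naik}. The variable $L^2/t$ appears when quasiparticle formulae are extrapolated to late times \cite{gibbins}, and the sine kernel is known to describe a continuum Fermi gas released from a box into the vacuum \cite{vicari}. Rigorous results on the state of a subsystem include the Gaussification of fixed regions \cite{gluza,murthy} and thermalisation in long-time average on a finite ring \cite{shiraishi}. These works give neither the missing tail nor the law by which a large droplet reaches equilibrium in trace norm.

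In the present study we derive both. Sections~2 and~3 fix the notation and the initial conditions. In section~4 we add to the formula of \cite{pk} the term due to the walls, equation (\ref{main1}), and deduce the low field tail and its crossover with temperature. In section~5 we bound the distance to equilibrium for an arbitrary droplet, equation (\ref{worst}), and find its exact scaling limit, equation (\ref{main2}). It turns out that the fast low field relaxation of the magnetisation results from a cancellation, and is not shared by the state of the droplet. Section~6 contains a summary, and the proofs are given in the appendices.

\section{Diagonalisation and dynamics}

\subsection{Diagonalisation}

We consider the Hamiltonian
\begin{equation}
{\cal H}=-\frac14\sum_n\left(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}\right)-\frac h2\sum_n\sigma^z_n,\qquad h\ge0 .
\end{equation}
The infinite chain is the limit of open chains, taken before any other limit. With the Jordan--Wigner fermions $c_n=\prod_{j<n}(-\sigma^z_j)\,\sigma^-_n$ one has, up to a constant,
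\begin{equation}
{\cal H}=-\sum_{x,y}(K+h)_{xy}\,c^\dagger_xc_y,\qquad K_{xy}=\tfrac12\delta_{|x-y|,1}.
\end{equation}
In momentum space $K$ is the multiplication by $\cos k$. On the open segment $\Lambda=\{1,\dots,L\}$ its eigenvalues are $\cos q$, with eigenvectors
\begin{equation}
\phi_q(x)=\sqrt{2/N}\,\sin qx,\qquad q=\pi n/N,\quad n=1,\dots,L,\quad N=L+1 .
\end{equation}

We write $c(v)=\sum_x\bar v_xc_x$, and define the covariance of a state by $\Gamma_{xy}=2\langle c^\dagger_yc_x\rangle-\delta_{xy}$. A state is called Gaussian if it conserves the particle number and obeys Wick's theorem. We use the bound of Bittel, Mele, Eisert and Leone \cite{bittel}, which in this notation reads
\begin{equation}
\|\rho-\rho'\|_1\le\|\Gamma-\Gamma'\|_1
\label{gauss}
\end{equation}
for any two Gaussian states. Here $\|\cdot\|_1$ is the trace norm.

\subsection{Dynamics}

The field generates a global rotation about the $z$ axis, which affects none of the quantities studied below. We therefore omit it from the time evolution. Then $c(v)$ evolves into $c(U^\dagger v)$ and $\Gamma$ into $U\Gamma U^\dagger$, with $U=e^{itK}$. For a smooth periodic function $a$ we set
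\begin{equation}
\psi_a(x)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,a(k)\,e^{ikx+it\cos k},
\end{equation}
so that $U_{xy}=\psi_1(x-y)=i^{x-y}J_{x-y}(t)$. The projector on $\Lambda$ is denoted by $P$, and $A=PUP$ is the propagator from the droplet to itself.

\section{Initial conditions and expectation values}

\subsection{Product initial state}

At $t=0$ the droplet $\Lambda$ is in a state $\rho$. Independently, each of the half-chains $x\le0$ and $x\ge N$ is in its own Gibbs state, at inverse temperature $0\le\beta_b<\infty$. The case treated in \cite{pk} is $\beta_b=0$. We speak of a thermal droplet when $\rho$ is the Gibbs state of the open XX segment at an inverse temperature $0\le\beta_s\le\infty$. Setting
\begin{equation}
f_{s,b}(k)=\tanh\frac{\beta_{s,b}}2(h+\cos k),
\end{equation}
the covariance of a thermal droplet is $\sum_qf_s(q)|\phi_q\rangle\langle\phi_q|$. We write $F_{s,b}$ for the operators of multiplication by $f_{s,b}$ in momentum space.

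\subsection{Magnetisation and distance to equilibrium}

The equilibrium state $\rho_{\rm eq}$ is the restriction to $\Lambda$ of the Gibbs state of the infinite chain at $\beta_b$. It is Gaussian, with covariance $PF_bP$. The magnetisation of the droplet, measured from its equilibrium value, is
\begin{equation}
M(t)=\Tr\,PU\left[\Gamma(0)-F_b\right]U^\dagger P,\qquad m(t)=M(t)/L .
\label{defM}
\end{equation}
To follow all the observables of the droplet at once, we use its reduced density matrix $\rho(t)$ and the trace distance
\begin{equation}
d(t)=\tfrac12\|\rho(t)-\rho_{\rm eq}\|_1 .
\end{equation}

An operator is even or odd according to whether it commutes or anticommutes with $\prod_n\sigma^z_n$. The even and odd parts of $\rho$ evolve separately, and fermionic correlation functions always refer to the even part. The constants in our estimates may depend on $h$ and $\beta_b$, but never on $L$ or $t$.

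\section{Magnetisation of a thermal droplet}

\subsection{Contribution of the walls}

A wall modifies the momentum distribution of a state with occupation profile $f$ by an amount of order one. This amount is
\begin{equation}
z_f(k)=\frac1{2\pi}\,{\rm PV}\!\int_0^\pi dq\;\frac{\sin^2q\;[f(q)-f(k)]}{(\cos q-\cos k)^2}.
\label{z}
\end{equation}
Writing $z_{s,b}$ for $z_{f_{s,b}}$, we prove in appendices~1 and~2 that
\begin{equation}
\boxed{\;M(t)=\int\limits_{|\sin k|<L/t}\!\frac{dk}{2\pi}\Big[(L-t|\sin k|)(f_s-f_b)+z_s+z_b\Big]+O\!\left(\frac1t\right)\;}
\label{main1}
\end{equation}
with $k\in[-\pi,\pi]$. For any fixed $\epsilon>0$, the remainder is uniform in each of the following regimes:
\begin{itemize}
\item[(i)] $t\ge(1+\epsilon)L$ and $\beta_s$ bounded. For $h>1$ no bound on $\beta_s$ is needed.
\item[(ii)] $h<1$, $t\ge(1+\epsilon)\tau$ and $0\le\beta_s\le\infty$, where $\tau=L/\sqrt{1-h^2}$.
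\end{itemize}
There is no upper limit on the time.

For $\beta_b=0$, the first term of (\ref{main1}) is the one given by the Green function of \cite{pk}. The other two count the excitations which were emitted by the junctions and have not yet crossed the droplet. They are of order $L/t$, so that they exceed the remainder by a factor $L$.

\subsection{Zero temperature droplet}

Let $\beta_b=0$ and $\beta_s=\infty$. For $h\ge1$ every mode of the droplet has $f_s=1$. The wall term then vanishes, and $m(t)\simeq L/\pi t$ for $t\gg L$.

Now let $0<h<1$ and $\theta_F=\arccos h$. The domain of integration in (\ref{main1}) is invariant under $k\to\pi-k$. We may thus replace $f_s$ by its symmetric part, which is the indicator function of $|\cos k|<h$. This function vanishes on the domain when $t>\tau$, and only the wall term remains:
\begin{equation}
M(t)=\frac1{\pi^2}\int_0^{\arcsin(L/t)}dk\int_{\theta_F}^{\pi-\theta_F}\frac{\sin^2q\;dq}{(\cos k-\cos q)^2}+O\!\left(\frac1t\right),
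\label{zero}
\end{equation}
for $t\ge(1+\epsilon)\tau$. The remaining magnetisation is thus a positive function of $t/L$. This function diverges as $-\pi^{-2}\ln(t/\tau-1)$ when $t/\tau$ decreases to $1$. At $k=0$ the inner integrand equals $\cot^2(q/2)$, which gives
\begin{equation}
m(t)=\frac{{\cal A}(h)}t\left[1+O\!\left(\frac{L^2}{t^2}+\frac1L\right)\right],\qquad
{\cal A}(h)=\frac2{\pi^2}\left(\frac{2h}{\sqrt{1-h^2}}-\arcsin h\right).
\label{amp}
\end{equation}
This establishes the size-independent tail anticipated in \cite{pk} and fixes its amplitude.

\subsection{Finite temperature effects}

Since regime (ii) is uniform in $\beta_s$, it also describes the crossover between the two tails. Keep $\beta_b=0$ and $0<h<1$, and put $\beta_s(1-h)=\ln L-y$ with $y$ fixed. Near $k=0$ the symmetric part of $f_s$ is $e^{-\beta_s(\cos k-h)}(1+o(1))$, while $z_s$ tends to its zero temperature value. Hence, for $L\to\infty$ and $t/(L\sqrt{\ln L})\to\infty$,
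\begin{equation}
t\,m(t)\longrightarrow\frac{e^y}\pi+{\cal A}(h).
\end{equation}
The two contributions are equal at $\beta_s=\ln[L/\pi{\cal A}(h)]/(1-h)$. This refines the estimate $\ln L/(1-h)$ of \cite{pk}.

\section{Relaxation of the droplet state}

\subsection{Arbitrary droplet}

We first make no assumption on $\rho$. There are constants $C_1,C_2>0$ such that, for $L$ large enough and all $t\ge L^2$,
\begin{equation}
C_1\,\frac{L^2}t\le\sup_\rho\,d(t)\le C_2\,\frac{L^2}t .
\label{worst}
\end{equation}
The supremum runs over all the states of the $L$ spins. The even part of $\rho$ is treated in appendix~3. The odd part, which is present for instance in a droplet magnetised along $x$, carries a Jordan--Wigner string through the bath. We show in appendix~4 that it disappears much earlier, after a time of order $L$. With $b_\pm=\tanh\frac{\beta_b}2(h\pm1)$,
\begin{equation}
\|\rho_{\rm odd}(t)\|_1\le100^L\,e^{-(1-b_+^2)t/12},\qquad t\ge1 .
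\label{odd}
\end{equation}

\subsection{Slow modes}

At times of order $L^2$, only momenta within $O(1/L)$ of $0$ and $\pi$ are left in the droplet. To describe them, we associate to $g\in L^2(0,1)$ and $\alpha=\pm1$ the wave packet
\begin{equation}
(E_\alpha g)(x)=\alpha^x\sqrt L\int_{(x-1)/L}^{x/L}g(\eta)\,d\eta,\qquad x\in\Lambda .
\end{equation}
A sequence of droplet states, one for each $L$, is called \emph{regular}, with polarisations $\gamma_\pm$, if the following holds as $L\to\infty$. The correlation functions of any finite set of operators $c(E_\alpha g)$, $c^\dagger(E_\alpha g)$ converge to those of a Gaussian state, and
\begin{equation}
\langle E_\alpha g,\Gamma E_{\alpha'}g'\rangle\to\gamma_\alpha\,\delta_{\alpha\alpha'}\langle g,g'\rangle .
\label{reg}
\end{equation}
Appendix~5 shows that the following droplets are regular.
\begin{itemize}
\item[(a)] Thermal droplets, at any $\beta_s\le\infty$. Here $\gamma_\pm=\tanh\frac{\beta_s}2(h\pm1)$, except that $\gamma_-=1$ when $h=1$ and $\beta_s=\infty$.
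\item[(b)] States with exponentially clustering fermionic correlations and a translation invariant bulk. Here $\gamma_\pm=\sum_r(\pm1)^r\Gamma^{\rm bulk}_{r0}$.
\end{itemize}
Class (b) contains the Gibbs states, at nonzero temperature, of every even, translation invariant Hamiltonian of finite range. Examples are the XXZ and XYZ chains, as well as non-integrable chains.

\subsection{Scaling function}

Let $\lambda_1(u)\ge\lambda_2(u)\ge\dots$ be the eigenvalues of the sine kernel \cite{slepian}
\begin{equation}
\frac{\sin[u(\eta-\eta')/2]}{\pi(\eta-\eta')},\qquad\eta,\eta'\in[0,1].
\label{sine}
\end{equation}
Their sum is $u/2\pi$. Let $\xi^\alpha_j=\pm1$ be independent random signs with means $b_\alpha$, and define
\begin{equation}
{\cal D}(u)=\frac12\,\E\left|\prod_{\alpha=\pm}\prod_{j\ge1}\left(1+\frac{(\gamma_\alpha-b_\alpha)\lambda_j(u)}{\xi^\alpha_j+b_\alpha}\right)-1\right| .
\label{D}
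\end{equation}
This is the total variation distance between two families of independent signs, one with means $b_\alpha$ and the other with means $b_\alpha+(\gamma_\alpha-b_\alpha)\lambda_j$. For every regular droplet with $(\gamma_+,\gamma_-)\ne(b_+,b_-)$, we prove in appendix~6 that
\begin{equation}
\boxed{\;\lim_{L\to\infty}\;\sup_{t>0}\,\left|d(t)-{\cal D}(L^2/t)\right|=0\;}
\label{main2}
\end{equation}
The function ${\cal D}$ is continuous, with ${\cal D}(0)=0$ and ${\cal D}(\infty)=1$, and it lies strictly between these values for $0<u<\infty$. In particular the droplet remains perfectly distinguishable from equilibrium as long as $t\ll L^2$, and so throughout the hydrodynamic regime.

For small $u$, a constant trial function gives $\lambda_1=u/2\pi+O(u^3)$, so that the other eigenvalues sum to $O(u^3)$. With infinite temperature baths we obtain
\begin{equation}
{\cal D}(u)=\frac u{4\pi}\max(|\gamma_+|,|\gamma_-|)+O(u^2).
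\label{small}
\end{equation}
In comparison, the leading magnetisation density of a thermal droplet is $(\gamma_++\gamma_-)L/2\pi t$. At zero temperature and $h<1$ one has $\gamma_\pm=\pm1$. The slow particles at $k=0$ and the slow holes at $k=\pi$ then cancel in the magnetisation, although both are still in the droplet.

No such cancellation occurs in (\ref{D}), which for $\beta_b=0$ is invariant under $\gamma_-\to-\gamma_-$. A zero temperature droplet between infinite temperature baths therefore has the same function ${\cal D}$ in every field, with tail $L^2/4\pi t$.

\section{Summary and discussion}

We have obtained the magnetisation of a thermal droplet one order beyond the ballistic approximation. At low field and zero temperature the new term is the leading one after the time $\tau$, and it decays with the amplitude (\ref{amp}). We have also shown that the state of the droplet thermalises on the time scale $L^2$. The bound (\ref{worst}) holds for all initial states. The scaling law (\ref{main2}) holds for all regular ones, and the interactions used to prepare the droplet enter it only through $\gamma_\pm$.

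Some questions remain outside these results. Formula (\ref{main1}) is not established for $t\le L$, nor for $t\le\tau$ at zero temperature. In particular we have not determined how the logarithmic divergence of (\ref{zero}) is rounded at finite $L$. The limit (\ref{main2}) comes without a rate. Finally, the proofs require baths at nonzero temperature and a free evolution after the junctions are made.

\section*{Appendix 1: Stationary phase sums}

Let $|x|\le(1-\delta)t$ with $\delta>0$ fixed, and put $\kappa=\arcsin(x/t)$, $k_+=\kappa$ and $k_-=\pi-\kappa$. The stationary phase expansion \cite[section 7.7]{hormander} gives
\begin{equation}
\psi_a(x)=\frac1{\sqrt{2\pi t\cos\kappa}}\sum_\pm e^{i\Phi_\pm}\left[a(k_\pm)+\frac it({\cal L}a)(k_\pm)+O(t^{-2})\right],
\label{sp}
\end{equation}
with $\Phi_\pm=k_\pm x+t\cos k_\pm\mp\pi/4$. Here ${\cal L}$ is a second order differential operator with smooth real coefficients. The remainder, like all those in this appendix, is bounded in terms of finitely many derivatives of the amplitudes.

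Let $\ell_y=\min(|y|,|y-N|)$. We have $\|PU\delta_y\|^2\le C(L+\ell_y)/t$. Indeed this is trivial for $t\le2(L+\ell_y)$, and follows from (\ref{sp}) otherwise. Hence, for any kernel $Z$,
\begin{equation}
\|PUZU^\dagger P\|_1\le\frac{CL}t\sum_{y,y'}|Z_{yy'}|(1+\ell_y)(1+\ell_{y'}).
\label{local}
\end{equation}

For $t\ge(1+\epsilon)L$, smooth $a,a'$ and smooth real $f$, we have the two sum rules
\begin{align}
\sum_{x=1}^L\psi_a(x)\overline{\psi_{a'}(x)}&=\int_{0<\sin k<L/t}\frac{dk}{2\pi}\,a\,\overline{a'}+O(1/t),\label{S1}\\
{\rm Re}\sum_{|x|\le L}(L-|x|)\,\psi_f(x)\overline{\psi_1(x)}&=\int_{|\sin k|<L/t}\frac{dk}{2\pi}\,(L-t|\sin k|)f+O(1/t).\label{S2}
\end{align}
The mirror image of (\ref{S1}) holds for $-L\le x\le-1$.

To prove them, insert (\ref{sp}). The terms with the same saddle point in both factors are Riemann sums for the stated integrals, since $dx=t\cos\kappa\,d\kappa$. In (\ref{S1}) the summand has total variation $O(1/t)$, and the corrections in (\ref{sp}) add up to $O(L/t^2)$. In (\ref{S2}) the first corrections are imaginary and drop out, and the next ones add up to $O(L^2/t^3)$. The trapezoidal rule on $[-L,0]$ and $[0,L]$ has an error $O(L/t^2)$.

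Up to remainders of the same size, the mixed terms have the form $\sum_xg(x)e^{\pm i\Omega(x)}$ with $\Omega=\Phi_+-\Phi_-$. The derivative $\Omega'=2\kappa-\pi$ stays away from $2\pi\mathbb Z$. With $\Delta$ the forward difference, write $e^{i\Omega}=\nu\,\Delta e^{i\Omega}$, where $\nu=(e^{i\Delta\Omega}-1)^{-1}$ satisfies $\Delta^j\nu=O(t^{-j})$. Summation by parts bounds the sum by $C(\sup|g|+{\rm Var}\,g)$, where Var is the total variation. In (\ref{S1}) this is $O(1/t)$. In (\ref{S2}) the amplitude $g$ vanishes at $x=\pm L$. A first summation by parts replaces it by $\Delta(g\nu)$, whose supremum and variation are $O(1/t)$, and the same bound applies.

\section*{Appendix 2: Wall contribution to the magnetisation}

\paragraph{Regime (i).}
Here $f_s$ and $f_b$ have uniformly bounded derivatives of every order. For $h>1$ this remains true up to $\beta_s=\infty$.

Let $f$ be smooth and even, with Fourier coefficients $\hat f(r)$. By the method of images, the corresponding covariance on the half-line $x\ge1$ is $\hat f(x-y)-\hat f(x+y)$. On $\Lambda$ it is
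\[
\sum_{j\in\mathbb Z}\left[\hat f(x-y+2jN)-\hat f(x+y+2jN)\right].
\]
Define the rapidly decreasing kernel
\[
Z^f_{xy}=\begin{cases}-\hat f(x+y)&\text{if }x\ge1\text{ and }y\ge1,\\
-\frac12\hat f(x-y)&\text{if exactly one of }x,y\text{ is}\ge1,\\
0&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}
\Gamma(0)-F_b=\tfrac12\{P,F_s-F_b\}+Z_0+Z_N+{\cal E}.
\label{decomp}
\end{equation}
The kernel $Z_0$ is the sum of $Z^{f_s}$ and of the reflection of $Z^{f_b}$ about $x=1/2$. The kernel $Z_N$ is the reflection of $Z_0$ about the centre of the droplet. The remainder ${\cal E}$ contains only Fourier coefficients of index at least $L$ in modulus. Its weighted sum in (\ref{local}) decreases faster than any power of $L$, so it contributes $O(1/t)$ to (\ref{defM}).

The anticommutator contributes exactly the left side of (\ref{S2}), with $f=f_s-f_b$. For $Z_0$ we apply (\ref{S1}) to each matrix element, with $a=e^{-iky}$ and $a'=e^{-iky'}$. The errors grow polynomially in $y,y'$ and are therefore summable. Each kernel $Z^f$ thus contributes the integral, over $0<\sin k<L/t$, of
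\begin{equation}
\sum_{y,y'}Z^f_{yy'}e^{-ik(y-y')}=-\sum_{r\ge1}\hat f(r)\left[\frac{\sin(r-1)k}{\sin k}+r\cos rk\right].
\label{zseries}
\end{equation}
This expression is even in $k$, hence unchanged by the reflections. The kernel $Z_N$ supplies the range $-L/t<\sin k<0$.

It remains to identify (\ref{zseries}) with (\ref{z}). From the classical integral ${\rm PV}\!\int_0^\pi\cos rq\,(\cos q-\cos k)^{-1}dq=\pi\sin rk/\sin k$ one gets
\[
\frac1\pi{\rm PV}\!\int_0^\pi\frac{\sin^2q\cos rq}{\cos q-\cos k}\,dq=\begin{cases}\sin k\sin rk-\frac12\delta_{r1},&r\ge1,\\-\cos k,&r=0.\end{cases}
\]
Differentiating with respect to $\cos k$ shows that, for $f=2\cos rq$,
\[
z_f(k)=-\cot k\sin rk-r\cos rk+\cos rk .
\]
This is the term of index $r$ in (\ref{zseries}). The general case follows by summing the Fourier series, and (\ref{main1}) is proved in regime (i).

\paragraph{Regime (ii).}
Put $v_F=\sqrt{1-h^2}$ and choose $v_F/(1+\epsilon)<v_1<v_2<v_3<v_4<v_F$. Take two smooth even cut-offs $\chi$ and $\zeta$. The first vanishes for $|\sin k|\le v_1$ and equals $1$ for $|\sin k|\ge v_2$. The second vanishes for $|\sin k|\le v_3$ and equals $1$ for $|\sin k|\ge v_4$.

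The function $(1-\zeta)f_s$ is supported away from the Fermi points, so its derivatives are bounded uniformly in $\beta_s$. It is covered, together with the baths, by the argument above. By linearity it remains to evaluate $\sum_qf(q)\|PU\phi_q\|^2$ for $f=\zeta f_s$. This function has uniformly bounded variation, because $f_s$ is monotonic on $[0,\pi]$.

On the support of $\chi$ one has $|r-t\sin k|\ge Ct$ for all $|r|\le L$. Integrating by parts shows that $\|PU\chi\phi_q\|$ decreases faster than any power of $t$. For the other part of $\phi_q$ we use the exact relation
\[
(K-\cos q)\phi_q=\frac{\sin q}{\sqrt{2N}}\left(\delta_0-(-1)^n\delta_N\right),\qquad q=\pi n/N .
\]
It gives
\[
\big(U(1-\chi)\phi_q\big)(x)=\frac{\psi_{a_q}(x)-(-1)^n\psi_{a_q}(x-N)}{\sqrt{2N}},\qquad a_q(k)=\frac{(1-\chi(k))\sin q}{\cos k-\cos q}.
\]
For $q$ in the support of $\zeta$, the amplitude $a_q(k)$ is smooth in both variables. By (\ref{S1}) and its mirror image,
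\begin{equation}
\|PU\phi_q\|^2=\frac1{2N}\int_{|\sin k|<L/t}\frac{dk}{2\pi}\,a_q(k)^2-\frac{(-1)^n}NX(q)+O\!\left(\frac1{Nt}\right),
\label{mode}
\end{equation}
where $X(q)={\rm Re}\sum_{x\in\Lambda}\psi_{a_q}(x)\overline{\psi_{a_q}(x-N)}$.

By (\ref{sp}), both $X$ and $X'$ are $O(L/t)$. The alternating sum $\sum_n(-1)^nf(q)X(q)$ is therefore $O(L/t)$, and contributes $O(1/t)$. The first term of (\ref{mode}) gives a Riemann sum in $q$, again with an error $O(1/t)$. Since $\chi$ and $f$ vanish for $|\sin k|<L/t$, the result is $\int_{|\sin k|<L/t}z_f\,dk/2\pi$, and the ballistic term of $f$ is zero. This proves (\ref{main1}) in regime (ii).

\section*{Appendix 3: Even part of the droplet state}

\paragraph{Decoupling.}
Let $\rho,\rho'$ be even droplet states. Let $\Pi\le P$ be a projector on a set of droplet modes, and let $\rho_\Pi,\rho'_\Pi$ be the restrictions of the two states to these modes. We claim that
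\begin{align}
\|\rho(t)-\rho'(t)\|_1&\le\|\rho_\Pi-\rho'_\Pi\|_1+2\pi\|A(P-\Pi)\|_1,\label{dec1}\\
\|\rho(t)-\rho'(t)\|_1&\le\pi^2\|A\|_1^2 .\label{dec2}
\end{align}

Put $Q=P-\Pi$, and let $\sin\theta_j$, with $0\le\theta_j\le\pi/2$, be the singular values of $AQ$. The singular value decomposition provides an orthonormal basis $w_j$ of $\ell^2(\Lambda)$ such that
\[
U^\dagger w_j=\sin\theta_j\,v_j+\cos\theta_j\,e_j .
\]
The $v_j$ are orthonormal in the range of $Q$, and are only needed when $\theta_j\ne0$. The $e_j$ are orthonormal in the range of $1-Q$. The operator
\[
G=\sum_j\theta_j\left[c^\dagger(v_j)c(e_j)-c^\dagger(e_j)c(v_j)\right]
\]
satisfies $e^Gc(e_j)e^{-G}=c(U^\dagger w_j)$ and $\|G\|\le\sum_j\theta_j\le\frac\pi2\|AQ\|_1$.

It suffices to test the states on even observables $O$ of the droplet, with $\|O\|\le1$. Such an observable evolves into $e^GO_0e^{-G}$, where $O_0$ is obtained from $O$ by replacing $c(w_j)$ with $c(e_j)$. The mean of $O_0$ depends on $\rho$ only through $\rho_\Pi$, and $\|e^GO_0e^{-G}-O_0\|\le2\|G\|$. This proves (\ref{dec1}).

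For $\Pi=0$, the operator $O_0$ involves only the baths, and $[G,O_0]$ is linear in the droplet fermions. Its mean vanishes because $\rho$ is even. The second order Taylor remainder is at most $2\|G\|^2$, which proves (\ref{dec2}).

\paragraph{A reference droplet.}
Take $\rho'=\rho_{\rm eq}$. The kernel $\Gamma(0)-F_b$ then consists of the image terms of the baths and of the elements of $-F_b$ which cross a junction. It decreases rapidly with $\ell_y+\ell_{y'}$, uniformly in $L$. By (\ref{local}) and (\ref{gauss}),
\begin{equation}
\|PU\Gamma(0)U^\dagger P-PF_bP\|_1\le CL/t,\qquad\|\rho'(t)-\rho_{\rm eq}\|_1\le CL/t .
\label{ref}
\end{equation}

\paragraph{The propagator.}
For $L^2/t$ bounded, the expansion of (\ref{sp}) in $x/t$ gives, with $\varphi=t-\pi/4$,
\begin{equation}
A_{xy}=\frac{e^{i\varphi}e^{i(x-y)^2/2t}+(-1)^{x-y}e^{-i\varphi}e^{-i(x-y)^2/2t}}{\sqrt{2\pi t}}+O(t^{-3/2}).
\label{fresnel}
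\end{equation}
An $L\times L$ matrix with entries $O(\delta)$ has trace norm $O(L^{3/2}\delta)$. Expanding $e^{\mp ixy/t}$ in powers writes each main term as a series of rank one matrices, whose norms sum to at most $Le^{L^2/t}/\sqrt{2\pi t}$. Hence $\|A\|_1\le CL/\sqrt t$ for $t\ge L^2$. Together with (\ref{dec2}), (\ref{ref}) and (\ref{odd}), this gives the upper bound in (\ref{worst}).

For the lower bound, take the two fully polarised droplets, with covariances $\pm P$. At time $t$ their covariances differ by $2AA^\dagger$, so the occupation probabilities of a suitable mode differ by $\|A\|^2$. One of the two droplets thus has $d(t)\ge\|A\|^2/2$. Finally, for $t\ge L^2$, equation (\ref{fresnel}) gives
\[
\|A\|\ge\frac1L\Big|\sum_{x,y\in\Lambda}A_{xy}\Big|\ge\frac{L\cos(1/2)-O(1)}{\sqrt{2\pi t}},
\]
since the alternating sums over $y$ are bounded.

\section*{Appendix 4: Odd part of the droplet state}

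We work on a finite chain. For a one-particle unitary $W$, let $\widehat W$ be its second quantisation. Let $\omega$ be the initial state in which the droplet is at infinite temperature. It is Gaussian, with a covariance $\Gamma_0$ such that $\|\Gamma_0\|\le b_+<1$. A standard trace formula \cite{klich} gives
\[
\omega(\widehat W)=\det\left(\frac{1+W}2+\Gamma_0\frac{W-1}2\right).
\]
In an orthonormal basis with $We_j=e^{2i\vartheta_j}e_j$, the $j$th column of this matrix has squared norm $\cos^2\vartheta_j+\sin^2\vartheta_j\|\Gamma_0e_j\|^2$. Hadamard's inequality then yields
\begin{equation}
|\omega(\widehat W)|\le\exp\left[-\tfrac18(1-b_+^2)\|W-1\|_2^2\right],
\label{had}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Write $\rho_{\rm odd}=2^{-L}B$, so that $\|B\|\le2^L$. The norm $\|\rho_{\rm odd}(t)\|_1$ is the supremum of $|\omega(BO(t))|$ over the odd operators $O$ of the droplet with $\|O\|\le1$.

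Let $\Sigma$ be the diagonal matrix equal to $-1$ for $x\le0$ and to $1$ elsewhere. Then $\widehat\Sigma$ is the Jordan--Wigner string of the left bath. We have $B=B'\widehat\Sigma$ and $O=\widehat\Sigma O'$, where $B'$ and $O'$ are polynomials in the droplet fermions. Therefore
\[
BO(t)=\widehat YX,\qquad Y=\Sigma U^\dagger\Sigma U,\qquad X=\widehat Y^\dagger B'\widehat Y\,O'(t).
\]
The operator $X$ involves at most $2L$ modes, and $\|X\|\le2^L$.

Only the part of $X$ which conserves the particle number contributes. Expand it in the matrix units $|I\rangle\langle J|$, with $|I|=|J|$, of an occupation basis of these modes. There are at most $16^L$ terms, with coefficients at most $2^L$. Each unit is, up to a sign, a permutation of the modes multiplied by a product of projectors $(1\pm(-1)^{n_j})/2$. It is thus an average of operators $\pm\widehat V$, where $V$ is unitary and $V-1$ has rank at most $2L$. Consequently
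\[
|\omega(BO(t))|\le32^L\max_V|\omega(\widehat{YV})|,\qquad\|YV-1\|_2^2\ge\tfrac12\|Y-1\|_2^2-8L .
\]

Now $\|Y-1\|_2^2=\|[\Sigma,U]\|_2^2$. In the infinite chain limit, the lower limit of this quantity is at least $4\sum_r|r|J_r^2(t)$, by Fatou's lemma. The distribution $J_r^2(t)$ has second moment $t^2/2$ and fourth moment $3t^4/8+t^2/2$. H\"older's inequality then gives $\sum_r|r|J_r^2\ge t/\sqrt7>t/3$ for $t\ge1$. Inserting this in (\ref{had}) we obtain (\ref{odd}), since $32e<100$.

\section*{Appendix 5: Regular droplets}

The maps $E_\alpha$ are contractions, and $\|c(v)\|=\|v\|$. By density it is enough to check regularity for smooth functions $g$ with compact support in $(0,1)$. For these,
\begin{equation}
\langle E_\alpha g,E_{\alpha'}g'\rangle\to\delta_{\alpha\alpha'}\langle g,g'\rangle,\qquad\|(K-\alpha)E_\alpha g\|=O(L^{-2}).
\label{packet}
\end{equation}
Consider a bounded function of $K$, or of $PKP$, which is continuous at $\alpha$. By (\ref{packet}) and the spectral theorem, it acts on $E_\alpha g$ as its value at $\alpha$, up to a vector of norm $o(1)$. This extends by density to all $g\in L^2(0,1)$. Thermal droplets are Gaussian, so case (a) follows. For $h=1$ and $\beta_s=\infty$ one has simply $\Gamma=P$.

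The precise assumptions in case (b) are the following.
\begin{itemize}
\item Let $O_1,O_2$ be fermionic monomials of total degree $n$, lying on the two sides of a gap of $r$ sites. Then $|\langle O_1O_2\rangle-\langle O_1\rangle\langle O_2\rangle|\le C_ne^{-\mu r}$, with $C_n$ and $\mu>0$ independent of $L$.
\item At fixed separation, the two-point functions converge to translation invariant ones as the distance to both ends tends to infinity.
\end{itemize}
The argument is that of the fermionic central limit theorem \cite{hudson,gluza,murthy}. A cumulant of order $n$ decays exponentially with the largest gap between its points, and hence with their diameter. It is therefore summable over $n-1$ of the points, uniformly in $L$. Since $E_\alpha g$ has entries $O(L^{-1/2})$, the smeared cumulant is $O(L^{1-n/2})$, and it vanishes in the limit for $n>2$.

For $n=2$, dominated convergence in the separation $r$ gives (\ref{reg}). The terms with $\alpha\ne\alpha'$ vanish because they carry a factor $(-1)^x$. The remaining anomalous terms are proportional to $\sum_r\alpha^r\langle c_rc_0\rangle^{\rm bulk}$, which is zero by antisymmetry.

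Finally, consider a translation invariant interaction of finite range at nonzero temperature. Its Gibbs states on segments converge locally to a translation invariant state \cite{araki}. They also cluster exponentially, uniformly in the length of the segment \cite[theorem 6.2]{bluhm}. This covers even monomials, which carry no string. An even interaction is also of finite range in the fermions. The exponential decay for odd monomials is then the theorem of Hastings \cite{hastings}, which holds for any short range fermionic Hamiltonian at nonzero temperature.

\section*{Appendix 6: Scaling limit of the distance}

We show that $d(t)\to{\cal D}(u)$ along every sequence with $L\to\infty$ and $L^2/t\to u\in[0,\infty]$, where ${\cal D}(0)=0$ and ${\cal D}(\infty)=1$. By compactness of $[0,\infty]$, this implies both the continuity of ${\cal D}$ and the uniform convergence (\ref{main2}). The case $u=0$ follows from (\ref{worst}).

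\paragraph{The case $0<u<\infty$.}
By (\ref{odd}) we may take $\rho$ even. Let ${\cal F}$ be the operator on $L^2(0,1)$ with kernel $\sqrt{u/2\pi}\,e^{iu(\eta-\eta')^2/2}$. The power series used in appendix~3 shows that ${\cal F}$ is of trace class, and that it depends continuously on $u$ in trace norm. A direct integration shows that ${\cal F}^\dagger{\cal F}$ is the kernel (\ref{sine}) conjugated by a phase, a fact well known in Fourier optics. Hence
\[
{\cal F}=\sum_j\sqrt{\lambda_j}\,|g'_j\rangle\langle g_j|,
\]
with orthonormal families $g_j$ and $g'_j$. Averaging over cells of side $1/L$ changes the entries of (\ref{fresnel}) by $O(L^{-2})$. Therefore
\[
\big\|A-e^{i\varphi}E_+{\cal F}E_+^\dagger-e^{-i\varphi}E_-\overline{\cal F}E_-^\dagger\big\|_1\to0 .
\]

Fix an integer $p$ and set $\delta_p=2\sum_{j>p}\sqrt{\lambda_j}$. By (\ref{packet}), the vectors $E_+g_j$ and $E_-\overline{g_j}$ with $j\le p$ lie within $o(1)$ of an orthonormal family $v^\pm_j$. In the same way, $e^{i\varphi}E_+g'_j$ and $e^{-i\varphi}E_-\overline{g'_j}$ lie within $o(1)$ of an orthonormal family $w^\pm_j$. Then
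\begin{equation}
\Big\|A-\sum_{\alpha,\,j\le p}\sqrt{\lambda_j}\,|w^\alpha_j\rangle\langle v^\alpha_j|\Big\|_1\le\delta_p+o(1).
\label{svd}
\end{equation}
By appendix~5, $F_b$ acts on $v^\alpha_j$ and on $w^\alpha_j$ as the number $b_\alpha$, up to $o(1)$.

Let $\Pi$ project on the $v^\alpha_j$, put $Q=P-\Pi$, and let $\rho'$ be the Gaussian droplet with covariance
\[
\Gamma'=QF_bQ+\sum_{\alpha,\,j\le p}\gamma_\alpha|v^\alpha_j\rangle\langle v^\alpha_j| .
\]
Regularity gives $\|\rho_\Pi-\rho'_\Pi\|_1\to0$, because the number of modes is fixed. By (\ref{dec1}) and (\ref{svd}),
\[
\|\rho(t)-\rho'(t)\|_1\le2\pi\delta_p+o(1).
\]

In trace norm we have $\Gamma'-PF_bP=\sum(\gamma_\alpha-b_\alpha)|v^\alpha_j\rangle\langle v^\alpha_j|+o(1)$. Let $Q'$ project on the modes of $\Lambda$ orthogonal to the $w^\alpha_j$. By (\ref{ref}) and (\ref{svd}), the covariance of $\rho'(t)$ is
\[
Q'F_bQ'+\sum_{\alpha,\,j\le p}\left[b_\alpha+(\gamma_\alpha-b_\alpha)\lambda_j\right]|w^\alpha_j\rangle\langle w^\alpha_j|,
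\]
up to $O(\delta_p)+o(1)$ in trace norm. The covariance of $\rho_{\rm eq}$ is the same expression with $\lambda_j=0$, up to $o(1)$.

By (\ref{gauss}) we may replace both states by the Gaussian states with these block diagonal covariances. They share the same factor on $Q'$. On the modes $w^\alpha_j$, both are diagonal product states in the occupation basis. Their trace distance is thus (\ref{D}), with the product restricted to $j\le p$. We let $L\to\infty$ and then $p\to\infty$. The product converges uniformly in the signs, because $\sum_j\lambda_j<\infty$ and $|b_\alpha|<1$. Hence $d(t)\to{\cal D}(u)$.

The two laws compared in (\ref{D}) are different, and the second is absolutely continuous with respect to the first. Therefore $0<{\cal D}(u)<1$.

\paragraph{The case $u=\infty$.}
Choose $\alpha$ with $\gamma_\alpha\ne b_\alpha$, and $p$ orthonormal smooth functions $g_j$ with compact support in $(0,1)$. By (\ref{packet}),
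\[
U^\dagger E_\alpha g_j=e^{-i\alpha t}E_\alpha g_j+O(t/L^2),
\]
and here $t/L^2\to0$. At time $t$ the occupations of these $p$ modes are thus asymptotically independent, with polarisation $\gamma_\alpha$. In $\rho_{\rm eq}$ they are asymptotically independent, with polarisation $b_\alpha$. The lower limit of $d(t)$ is at least the total variation distance between these two laws. This distance tends to $1$ as $p\to\infty$, by the law of large numbers, which completes the proof.

\end{document}
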